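\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\Az}{\mathbb A}\newcommand{\Cz}{\mathbb C}\newcommand{\Qz}{\mathbb Q}\newcommand{\Zz}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\fC}{\mathfrak C}\newcommand{\fM}{\mathfrak M}\newcommand{\fT}{\mathfrak T}
\newcommand{\fP}{\mathfrak P}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\K}{\mathrm K}\newcommand{\KK}{\mathrm{KK}}\newcommand{\KU}{\mathrm{KU}}\newcommand{\bK}{\mathbf K}
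\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\reg}{\mathrm{reg}}\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\Prim}{Prim}\DeclareMathOperator{\Cyl}{Cyl}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{Morita rigidity and Euler products for C*-algebras from number theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of a field is retained by two families of C*-algebras built from adeles. For the multiplicative action, we prove that the Morita class of the crossed product, in particular that of Connes' adele class space, is a complete invariant of global fields. The boundary maps in unordered K-theory already suffice. This solves a problem of Bruce and Takeishi. For the affine action, we prove that the C*-algebra of the $ax+b$-semigroup of any number field becomes an Euler product of Toeplitz--Cuntz algebras once finitely many primes are inverted. These algebras are therefore classified exactly by the Dedekind zeta function.
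\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
For a number field $K$, the action of $K\rtimes K^*$ on the finite adeles gives an ample groupoid which determines $K$, by a theorem of Bruce and Li \cite{BL2}. Very little of this information reaches the homological invariants. The K-theory of its C*-algebra is the same for all number fields \cite{CL,LL}. Bruce, Kubota, and Takeishi \cite[Theorem~A]{BKT} found that its homology sees only the degree, the number of roots of unity, and the existence of a real place. They also confirmed a conjecture from \cite{BOS}, by which certain C*-algebras of affine dynamics on $\Zz$ are tensor products of Cuntz algebras \cite[Theorem~D]{BKT}.

These results raise two questions. Can K-theory or homology, with no order structure, determine a field? And when a C*-algebra does not determine the field, what exactly does it retain? We answer them for two close relatives of the above groupoid, whose ideals are governed by the primes.

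\subsection{C*-algebras from adelic actions}
Let $K$ be a global field, with adele ring $\Az_K$, finite adele ring $\Az_{K,f}$, and set of non-archimedean places $\cP_K$. The first family consists of the crossed products
\[
\fC_K=C_0(\Az_K)\rtimes K^*\quad\text{and}\quad \fC_{K,f}=C_0(\Az_{K,f})\rtimes K^*.
\]
The Morita class of $\fC_K$ is the adele class space $\Az_K/K^*$ of Connes \cite{Connes}, viewed as a noncommutative space. Building on the rigidity theorem of Kubota and Takeishi for Bost--Connes C*-algebras \cite{KT}, Bruce and Takeishi showed that the $*$-isomorphism class of either algebra determines a number field \cite{BT1,BT2}. They left the following open.

\begin{problem*}[\cite{BT1}]
Are number fields $K$ and $L$ isomorphic if $\fC_{K,f}$ and $\fC_{L,f}$ are Morita equivalent, or more generally if there is an ordered KK-equivalence between them over the power set of the primes?
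\end{problem*}

The second family consists of the semigroup C*-algebras $\fT[R]=C^*_\lambda(R\rtimes R^\times)$ of Cuntz, Deninger, and Laca \cite{CDL}. For the ring of integers $O_K$, the algebra $\fT[O_K]$ determines the zeta function $\zeta_K$ and the class number, by work of Li \cite{Li14} and of Bruce and Li \cite{BL1}. Those papers extract invariants from an isomorphism. Our concern is the converse.

\subsection{Main results}
Each place $v$ gives an extension
\begin{equation}\label{eq:ext}
0\to C_0(K_v^*)\rtimes K^*\to C_0(K_v)\rtimes K^*\to C^*(K^*)\to 0,
\end{equation}
with boundary map $\partial_v$ in K-theory. An \emph{isomorphism of boundary data} from $K$ to $L$ is a bijection $\varphi\colon\cP_K\to\cP_L$ together with isomorphisms of $\Zz/2$-graded groups
\[
\Phi\colon\K_*(C^*(K^*))\to\K_*(C^*(L^*)),\qquad \Phi_\p\colon \K_*(C_0(K_\p^*)\rtimes K^*)\to\K_*(C_0(L_{\varphi\p}^*)\rtimes L^*)
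\]
such that $\Phi_\p\partial_\p=\partial_{\varphi\p}\Phi$ for all $\p\in\cP_K$. No order, trace, unit, or product has to be preserved.

\begin{thm}\label{thm:A}
For global fields $K$ and $L$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $K\cong L$;
\item $\fC_K$ and $\fC_L$ are Morita equivalent;
\item $\fC_{K,f}$ and $\fC_{L,f}$ are Morita equivalent;
\item $K$ and $L$ have isomorphic boundary data.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)} one may first tensor with $\cO_\infty$. Moreover, the bijection $\varphi$ in any isomorphism of boundary data is induced by a unique field isomorphism $K\to L$.
\end{thm}

A KK-equivalence over the power set of the primes, ordered or not, gives (iv). So both parts of the problem have a positive answer. For number fields, groupoid homology can replace K-theory (Corollary~\ref{cor:hom}).

Adding the translations changes the answer completely. Let $K$ be a number field of degree $d$ whose group $\mu$ of roots of unity has order $m$. Call a positive integer $n$ \emph{admissible} for $K$ if $(md+1)!$ divides $n$ and $O_K[1/n]$ is a principal ideal domain. Every sufficiently divisible $n$ is admissible. For a prime $\p\nmid n$ with residue field $k_\p$, let $\cE_\p$ be the Toeplitz--Cuntz algebra generated by isometries $(s_a)_{a\in k_\p}$ with orthogonal ranges, and let $\zeta\in\mu$ act by $s_a\mapsto s_{\zeta a}$. Let $\mathcal A_r$ be the unital UCT Kirchberg algebra with the K-theory and unit class of $C^*(\Zz^r)$.

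\begin{thm}\label{thm:B}
Let $n$ be admissible for $K$, put $R=O_K[1/n]$, and let $r$ be the rank of $R^*$. Then
\[
C^*_\lambda(R\rtimes R^\times)\;\cong\;\mathcal A_r\otimes\Big(\Big(\bigotimes_{\p\nmid n}\cE_\p\Big)\rtimes\mu\Big).
\]
\end{thm}

This is a counterpart of \cite[Theorem~D]{BKT} for every number field, and for algebras with infinitely many ideals. It leads to a complete classification.

\begin{thm}\label{thm:C}
Let $n$ be admissible for the number fields $K$ and $L$. Then $\fT[O_K[1/n]]\cong\fT[O_L[1/n]]$ if and only if $\zeta_K=\zeta_L$.
\end{thm}

Arbitrarily many non-isomorphic number fields can share a zeta function \cite{Kom}, so they can also share one of these C*-algebras. Some primes have to be inverted in Theorem~\ref{thm:C}, because $\fT[O_K]$ determines the class number and $\zeta_K$ does not \cite{dSP}. We do not classify the algebras $\fT[O_K]$ themselves.

Let us outline the proofs. The use of the maps $\partial_\p$, and their description by contraction in an exterior algebra, come from \cite{KT,BT1}. Our observation is that \emph{divisibility} of their values records power residue symbols, and that divisibility is preserved by any group isomorphism. For number fields we then use Chebotarev's theorem to construct an isomorphism of Galois sets, in the tradition of Neukirch and Uchida (see also \cite{CSLMS}). For function fields we recover addition from the fundamental theorem of projective geometry, a device used in \cite{BoT,ST}.

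For Theorem~\ref{thm:B}, we reduce Kirchberg's classification to an equivalence between diagrams of K-theory spectra. The unit group lets us discard the contribution of the additive group of $R$. What remains has a Koszul resolution, so the obstructions to an equivalence lie in torsion-free groups and can be tested rationally. The idea of collapsing an integral spectral sequence by embedding it in a rational one is taken from \cite[Section~5.4]{BKT}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and quotes the results we use. Theorem~\ref{thm:A} is proved in Section~\ref{sec:rigid}. Section~\ref{sec:class} gives a classification criterion, which Section~\ref{sec:euler} applies to prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Global fields}
For $\p\in\cP_K$ we write $v_\p$, $O_\p\subset K_\p$, $k_\p$, and $N\p=|k_\p|$ for the valuation, valuation ring, residue field, and norm. The group $\Gamma=K^*/\mu$ is free abelian, and we fix a splitting $K^*=\mu\times\Gamma$. Put $\Gamma^\p=\ker(v_\p\colon\Gamma\to\Zz)$, and $\Gamma_F=\bigcap_{\p\notin F}\Gamma^\p$ for finite $F\subset\cP_K$.

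The representation ring of $\mu$ is $\Rep(\mu)$, and $\reg$ is the regular representation. For a torsion-free abelian group $H$ we identify $\K_*(C^*(H))$ with the exterior algebra $\lw H$.

\subsection{K-theory spectra}
Let $\mathbf{KK}$ be the $\infty$-categorical localization of separable C*-algebras at the KK-equivalences. It is stable, its homotopy category is Kasparov's category, and K-theory refines to a functor $\bK=\mathrm{map}(\Cz,-)$ to $\KU$-modules \cite{LN}. This functor is fully faithful on the UCT class, since that class is generated by $\Cz$ under cofibres, shifts, and countable sums.

Separable C*-algebras with the KK-equivalences form a category of fibrant objects \cite{Uuye}. By \cite[Theorem~7.6.17]{Cis}, this has the following consequence.
\begin{enumerate}[(R)]
\item For a finite poset $I$, the category $\mathrm{Fun}(I,\mathbf{KK})$ is the localization of the category of strict $I$-diagrams of separable C*-algebras at the pointwise KK-equivalences.
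\end{enumerate}

For a $\mu$-C*-algebra $B$, the equivariant spectrum $\bK^\mu(B)$ is a module over the commutative $\KU$-algebra $\KU_\mu=\bK^\mu(\Cz)$, which has $\pi_0=\Rep(\mu)$ and $\pi_1=0$. There is a natural Green--Julg equivalence $\bK^\mu(B)\simeq\bK(B\rtimes\mu)$; see \cite{BEL}. We need the following natural form of the assembly isomorphism. The subscript $hG$ denotes homotopy orbits.

\begin{lemma}\label{lem:assembly}
Let $c\mapsto(G_c,B_c)$ be a functor from a small category $\cD$ to pairs consisting of a countable abelian group and a separable C*-algebra on which it acts. Suppose that for each $c$, either $G_c$ is torsion-free, or $G_c$ is torsion and $B_c=C_0(Y)$ for a free $G_c$-space $Y$. Then $\bK(B_c)\to\bK(B_c\rtimes G_c)$ induces an equivalence $\bK(B_c)_{hG_c}\simeq\bK(B_c\rtimes G_c)$ of functors from $\cD$ to $\KU$-modules.
\end{lemma}
\begin{proof}
Let $\cD'$ have the objects of $\cD$, with morphisms $c\to c'$ the pairs $(g,f)$, where $f\in\cD(c,c')$ and $g\in G_{c'}$. Let $(g,f)$ act on $M_2(B_c\rtimes G_c)$ by $\mathrm{Ad}(\mathrm{diag}(u_g,1))\circ f_*$. The upper and lower corner embeddings
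\[
B_c\to M_2(B_c\rtimes G_c)\leftarrow B_c\rtimes G_c
\]
are natural on $\cD'$. The second is a KK-equivalence whose source is pulled back from $\cD$. Left Kan extension along $\cD'\to\cD$ forms homotopy orbits, so we obtain a natural map as required.

This map is an equivalence for induced algebras $c_0(G,D)$. Both sides preserve extensions and inductive limits, so we may assume that $G$ is finitely generated. If $G=\Zz^k$, induced algebras generate $\KK^G$ as a localizing subcategory \cite{MN}. If $G$ is finite, $Y$ is a countable union of open sets of the form $G\times Y'$.
\end{proof}

\subsection{Ideal-related classification}
Let $X$ be a second countable space, and let $A$ and $B$ be separable C*-algebras over $X$. We use the following results.
\begin{enumerate}[(C1)]
\item An element of $\mathrm E(X;A,B)$ is invertible if it is invertible in $\mathrm E(A(U),B(U))$ for every open $U$ \cite[Theorem~3.10]{DM}.
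\item If $X_j$ is the finite $T_0$-quotient defined by the first $j$ members of a basis, there is a natural exact sequence \cite[Theorem~3.2]{DM}
\[
0\to{\varprojlim}^1\,\mathrm E_1(X_j;A,B)\to\mathrm E_0(X;A,B)\to\varprojlim\mathrm E_0(X_j;A,B)\to0.
\]
\item Let $A$ and $B$ be unital, nuclear, and $\cO_\infty$-stable, with primitive ideal space $X$. Then every unit-preserving $\mathrm E(X)$-equivalence lifts to an isomorphism over $X$. This is Kirchberg's theorem \cite[Theorem~G]{Gabe2}, combined with the equality $\mathrm E(X)=\KK(X)$ for such algebras \cite{Gabe1}.
\end{enumerate}

\section{Boundary maps and the reconstruction of global fields}\label{sec:rigid}

\subsection{Primitive ideals}
For number fields, the full primitive ideal spaces are described in \cite{BT1,BT2}. We need only the following, in any characteristic.

\begin{lemma}\label{lem:prim}
Let $\fC$ be $\fC_K$ or $\fC_{K,f}$. For each place $v$ occurring in it, let $\eta_v$ be the kernel of the restriction $\fC\to C_0(K_v)\rtimes K^*$ to the axis $K_v$. The $\eta_v$ are exactly the non-closed points of $\Prim\fC$ whose closure contains no other non-closed point. The closure of $\eta_v$ is $\{\eta_v\}\cup\Prim C^*(K^*)$.
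\end{lemma}
\begin{proof}
The action on $K_v^*$ is free and minimal, so the ideal in \eqref{eq:ext} is simple, and it is essential. Hence $\eta_v$ is primitive and has the stated closure.

Any primitive ideal $J$ meets the commutative subalgebra in the ideal of an orbit closure $\overline{K^*x}$. If $x=0$, then $J$ is the kernel of a character. If $x$ is invertible in $\Az_K$, its orbit is closed and discrete, and $\fC/J$ is the algebra of compact operators. In both cases $J$ is a closed point.

Let $x\ne0$ be non-invertible in $\Az_K$. Under the self-duality of $\Az_K$, the annihilator of $Kx$ is $\{y:xy\in K\}=\{y:xy=0\}$, which is also the annihilator of $\Az_Kx$. Thus $\overline{K^*x}=\overline{\Az_Kx}$ contains $K_v$ whenever $x_v\neq0$. The action on this set is topologically free, so $J$ is the kernel of the restriction to it \cite{AS}. Hence $\eta_v$ lies in the closure of $J$.
\end{proof}

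\subsection{Calculation of the boundary maps}
Fix $\p\in\cP_K$. Let $\Delta$ run through the preimages in $\Gamma^\p$ of the open subgroups of $O_\p^*/\mu$, and put
\[
Q_\p=\bigcup_\Delta\,[\Gamma^\p:\Delta]^{-1}\lw\Delta\;\subset\;\lw\Gamma^\p\otimes\Qz.
\]
Let $\iota_\p\colon\lw\Gamma\to\lw\Gamma^\p\subset Q_\p$ be contraction with $v_\p$. Let $\kappa$ be the summation map from $\K_*(C^*(K^*))=\bigoplus_{\widehat\mu}\lw\Gamma$ onto $\lw\Gamma$.

\begin{lemma}[cf.\ \cite{KT,BT1}]\label{lem:boundary}
There is an identification $\K_*(C_0(K_\p^*)\rtimes K^*)\cong Q_\p$ under which $\partial_\p=\iota_\p\kappa$. If $v$ is archimedean, then $\K_*(C_0(K_v^*)\rtimes K^*)$ is free abelian.
\end{lemma}
\begin{proof}
The dual action of $\psi\in\widehat{K^*}$ on \eqref{eq:ext} permutes the summands $\lw\Gamma$ through $\psi|_\mu$, because $\widehat\Gamma$ is path connected. Every character of $\mu$ extends to a character of $K_\p^*$, and such a character acts on the ideal by conjugation with a multiplier. So $\partial_\p$ factors through $\kappa$.

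We may therefore pass to the corner given by the trivial character of $\mu$. It is the extension associated with $\Gamma\curvearrowright K_\p/\mu$, and it is full in the ideal. Through $v_\p$, it receives a map from the extension associated with $\Gamma\curvearrowright\Zz\cup\{\infty\}$. The latter is the stabilized Toeplitz extension tensored with $C^*(\Gamma^\p)$, whose boundary map is $\iota_\p$. Up to full corners, the map on ideals is
\[
C^*(\Gamma^\p)\to C(O_\p^*/\mu)\rtimes\Gamma^\p=\varinjlim_\Delta C(\Gamma^\p/\Delta)\rtimes\Gamma^\p.
\]
The terms of this limit have K-theory $\lw\Delta$, and the connecting maps are transfers. For $\Delta'\subset\Delta$, the transfer followed by the inclusion $\lw\Delta'\subset\lw\Delta$ is multiplication by $[\Delta:\Delta']$, as one sees from the rank one case using an adapted basis. This gives $Q_\p$.

For archimedean $v$, the group $K_v^*/\mu$ is a connected Lie group. So the action of $\Gamma$ on it is homotopic to the trivial action, and the K-theory is $\K^*(K_v^*/\mu)\otimes\lw\Gamma$.
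\end{proof}

Let $n_\p$ be the order of the cyclic group $k_\p^*/\mu$, and let $\Delta_\p$ be the kernel of $\Gamma^\p\to k_\p^*/\mu$. For finite $F\subset\cP_K$ put $Z_F=\bigcap_{\p\notin F}\ker\partial_\p$.

\begin{lemma}\label{lem:div}
Let $c$ be the characteristic of $k_\p$.
\begin{enumerate}[\upshape(i)]
\item $c$ is the only prime all of whose powers divide some fixed nonzero element of $Q_\p$.
\item Let $a\geq1$ be prime to $c$, and let $H\le\Gamma^\p$. Then $\lw H\subset aQ_\p$ if and only if $a\mid n_\p$ and $H$ maps into the $a$-th powers of $k_\p^*/\mu$.
\item $Z_F=\kappa^{-1}(\lw\Gamma_F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The principal units form an infinite pro-$c$ group. So $1\in Q_\p$ is divisible by all powers of $c$, and $Q_\p[1/c]=n_\p^{-1}(\lw\Delta_\p)[1/c]$. This gives (i). Reading the last formula in degrees $0$ and $1$ gives necessity in (ii). For sufficiency, note that $H$ lies in a subgroup $\Delta$ of index $a$, and $\lw\Delta\subset aQ_\p$. Part (iii) follows from $\ker\iota_\p=\lw\Gamma^\p$.
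\end{proof}

Now fix an isomorphism $(\varphi,\Phi,\Phi_\p)$ of boundary data from $K$ to $L$. Then $\Phi(Z_F)=Z_{\varphi F}$. By Lemma~\ref{lem:div}(i), $\varphi$ preserves residue characteristics. Hence $K$ and $L$ are both number fields, or both function fields of the same characteristic.

\subsection{Number fields}

\begin{proposition}\label{prop:nf}
If $K$ and $L$ are number fields, then $\varphi$ is induced by a field isomorphism.
\end{proposition}
\begin{proof}
Choose a finite Galois extension $N/\Qz$ in which both fields embed. Choose a prime $\ell$ dividing neither $[N:\Qz]$ nor the class numbers or the numbers of roots of unity of $K$ and $L$.

For distinct primes $\p\nmid\ell$ and $\q$, write $\p\to\q$ if $\partial_\p(Z_{\{\p,\q\}})\subset\ell Q_\p$. This relation is preserved by $\varphi$ and its inverse. We have $\partial_\p(Z_{\{\p,\q\}})=b\lw\Gamma_{\{\q\}}$, where $b\Zz=v_\p(\Gamma_{\{\p,\q\}})$, and $b$ divides the class number. So Lemma~\ref{lem:div}(ii) gives
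\begin{equation}\label{eq:link}
\p\to\q\iff N\p\equiv1\ (\mathrm{mod}\ \ell)\text{ and every $\{\q\}$-unit is an $\ell$-th power modulo }\p.
\end{equation}

Put $X=\Hom(K,N)$ and $Y=\Hom(L,N)$. Call a bijection $\beta\colon X\to Y$ \emph{adapted} to a prime $\fQ$ of $N$ if
\[
\varphi(x^{-1}\fQ)=\beta(x)^{-1}\fQ\qquad\text{for all }x\in X.
\]
Suppose that $\fQ$ is totally split over $\Qz$. Then $x\mapsto x^{-1}\fQ$ is a bijection onto the primes of $K$ of that residue characteristic, and likewise for $L$. So there is exactly one adapted bijection $\beta_\fQ$.

We claim that any two primes $\fQ_1,\fQ_2$ of distinct residue characteristics $q_1,q_2$ have a common adapted bijection. Put $W=O_N[1/q_1q_2]^*$ and $N'=N(\zeta_\ell)$. Since $[N':N]$ is prime to $\ell$, the group $W/W^\ell$ embeds in $N'^*/N'^{*\ell}$. Hence $\Gal(N'(W^{1/\ell})/N')\cong\Hom(W,\Zz/\ell)$. Apply Chebotarev's theorem to the element $v_{\fQ_1}+v_{\fQ_2}$, using primes of $N'$ of degree one. We obtain a totally split prime $\fP\nmid\ell q_1q_2$ of $N$, of norm $1$ modulo $\ell$, such that
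\[
w\in W\text{ is an $\ell$-th power modulo }\fP\iff v_{\fQ_1}(w)+v_{\fQ_2}(w)\equiv0\pmod\ell.
\]

Let $x\in X$, let $\q\mid q_i$ be a prime of $K$, and let $u$ be a $\{\q\}$-unit. For $w=x(u)$, the sum on the right is $e\,v_{x^{-1}\fQ_i}(u)$, where $e$ divides $[N:\Qz]$. It vanishes modulo $\ell$ for all $u$ exactly when $\q\neq x^{-1}\fQ_i$. By \eqref{eq:link}, $x^{-1}\fQ_i$ is therefore the only prime $\q\mid q_i$ for which $x^{-1}\fP\to\q$ fails. The same description holds in $L$. So $\beta_\fP$ is adapted to both $\fQ_1$ and $\fQ_2$, proving the claim.

There are infinitely many totally split rational primes. So the claim shows that all the $\beta_\fQ$ equal a single bijection $\beta$, which is adapted to every prime of $N$. For $g\in\Gal(N/\Qz)$ we have $\beta_{g\fQ}=g\beta_\fQ g^{-1}$, so $\beta$ is equivariant. By Galois theory, $\beta(x)=x\circ\sigma^{-1}$ for an isomorphism $\sigma\colon K\to L$. Adaptedness now says that $\varphi(\q)=\sigma(\q)$ for all $\q$.
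\end{proof}

\subsection{Function fields}

\begin{proposition}\label{prop:ff}
If $K$ and $L$ are function fields, then $\varphi$ is induced by a field isomorphism.
\end{proposition}
\begin{proof}
Let $c$ be the characteristic, let $k$ and $l$ be the constant fields, and put $q=|k|$. We identify the places of $K$ and $L$ through $\varphi$.

\emph{Step 1: the multiplicative group.} Here $\Gamma_\emptyset=0$, and $\Gamma_F$ has rank $|F|-1$ for $F\neq\emptyset$. Dividing by $Z_\emptyset$, we see that $\Phi$ induces a parity-preserving isomorphism $\lw^{\ge1}\Gamma_K\to\lw^{\geq1}\Gamma_L$ which respects the subgroups $\lw^{\ge1}\Gamma_F$. The groups $\Gamma_F$ with $|F|=2$ span $\Gamma$ rationally, and the groups $\lw^2\Gamma_F$ with $|F|=3$ span $\lw^2\Gamma$ rationally. So we obtain isomorphisms $\gamma\colon\Gamma_K\to\Gamma_L$ and $\gamma_2\colon\lw^2\Gamma_K\to\lw^2\Gamma_L$.

Since $\gamma$ respects the subgroups $\Gamma^\p$, we have $v_\p\gamma=\pm v_\p$. A generator of $\Gamma_{\{\p,\q\}}$ has one zero and one pole, so the sign does not depend on $\p$. Replacing $\Phi$ and all $\Phi_\p$ by their negatives if necessary, we assume that $\gamma$ preserves divisors.

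Then $\Phi_\p(1)=1$. By Lemma~\ref{lem:div}(ii) with $H=0$, the number $n_\p=1+q+\dots+q^{\deg\p-1}$ is preserved. If $n_\p>1$, then $q$ is the largest power of $c$ dividing $n_\p-1$. Hence $|l|=q$, and degrees of places are preserved.

\emph{Step 2: constant values.} The map $(\lw^2\gamma)^{-1}\gamma_2$ acts by a sign on each line $\lw^2\Gamma_F$ with $|F|=3$. If $|T|=4$, the four such lines in $\lw^2\Gamma_T\cong\Hom(\Gamma_T,\Zz)$ are rationally spanned by the $v_\p$ with $\p\in T$. Their only relation is the product formula, which involves all four. So the four signs agree, and it follows that $\gamma_2=\pm\lw^2\gamma$.

For $x\in\Gamma^\p$ and a uniformizer $\pi$ we have $\iota_\p(\pi\wedge x)=x$, whence $\Phi_\p(x)=\pm\gamma(x)$. By Lemma~\ref{lem:div}(ii), $x\in\Delta_\p$ if and only if $x\in n_\p Q_\p$. Thus $\gamma$ respects the subgroups $\Delta_\p$. For $x\in K^*$, write $x'\in L^*$ for any representative of $\gamma(xk^*)$. We have shown that $x$ and $x'$ have the same divisor, and that $x(\p)\in k$ if and only if $x'(\p)\in l$.

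\emph{Step 3: collinearity.} Let $x\in K\setminus k$ and $y=x+1$. We claim that $y'\in lx'+l$.

Suppose first that $x^q-x$ has only simple zeros. By Step~2, $x'^q-x'$ has the same polar divisor and the same set of zeros as $x^q-x$. Counting degrees, it has the same divisor. The same is true of $y'^q-y'$, since $y^q-y=x^q-x$. So $y'^q-y'=a(x'^q-x')$ with $a\in l^*$. Then $(y'-ax')^q=y'-ax'$, that is, $y'-ax'\in l$.

For general $x$, fix $t\in K$ with $dt\neq0$. Let $T$ be the finite set of poles of $t$ and zeros of $dt$. Let $\p\notin T$ be a place at which $x$ and $y$ are units. By weak approximation, choose $z\in K$ such that $w=t+z^c$ has a pole at every place of $T$ and $w(\p)=x(\p)$. Since $d(w^q-w)=-dt$, the function $w^q-w$ has only simple zeros. So the claim holds for $w$.

The classes of $x/w$ and $y/(w+1)$ lie in $\Delta_\p$. By Step~2, it follows that $y'(\p)=ax'(\p)+b$ for some $a,b\in l$. One pair $(a,b)$ occurs for infinitely many $\p$, and then $y'=ax'+b$.

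\emph{Step 4: addition.} By Step~3 and multiplicativity, $\gamma\colon K^*/k^*\to L^*/l^*$ maps projective lines into projective lines, and so does its inverse. By the fundamental theorem of projective geometry, $\gamma$ is induced by a semilinear bijection $\sigma\colon K\to L$, unique up to a scalar. Normalize $\sigma(1)=1$. For $a\in K^*$, the maps $x\mapsto\sigma(ax)$ and $x\mapsto\sigma(a)\sigma(x)$ induce the same collineation and agree at $1$, so they are equal. Thus $\sigma$ is a field isomorphism. It induces $\varphi$ because $\gamma$ preserves divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (i) implies (ii) and (iii). By Lemma~\ref{lem:prim}, a Morita equivalence matches the extensions \eqref{eq:ext} along a bijection of places, with one and the same equivalence on the common quotient. It matches the non-archimedean places by Lemmas~\ref{lem:boundary} and~\ref{lem:div}(i). So it gives (iv). Tensoring with $\cO_\infty$ changes neither the primitive ideal space nor the boundary maps.

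Propositions~\ref{prop:nf} and~\ref{prop:ff} show that (iv) implies (i), with $\varphi$ induced by a field isomorphism. For uniqueness, note that an automorphism of a global field has finite order. If it is nontrivial, it moves the places that are totally split over its fixed field.
\end{proof}

\begin{corollary}\label{cor:hom}
For number fields, condition \textup{(iv)} may be stated with the connecting maps $\mathrm H_*(K^*)\to\mathrm H_{*-1}(K^*\ltimes K_\p^*)$ of groupoid homology in place of the $\partial_\p$.
\end{corollary}
\begin{proof}
These maps come from $0\to C_c(K_\p^*,\Zz)\to C_c(K_\p,\Zz)\to\Zz\to0$. Summation over $\mu$ maps this sequence to the one for $\Gamma\curvearrowright K_\p/\mu$. It is an isomorphism on the homology of the first term, and it is multiplication by $|\mu|$ on the last term. The computation in Lemma~\ref{lem:boundary}, with Shapiro's lemma in place of full corners, identifies the target with $Q_\p$. The connecting map becomes $|\mu|\iota_\p$ composed with the surjection $\mathrm H_*(K^*)\to\lw\Gamma$. Since $\ell\nmid|\mu|$, the proof of Proposition~\ref{prop:nf} applies unchanged.
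\end{proof}

\section{C*-algebras over the power set of the primes}\label{sec:class}

Let $P$ be a countable set and $\Fin$ the poset of its finite subsets. Give $2^P$ the topology generated by the sets $U_\p=\{S:\p\notin S\}$. For a C*-algebra $A$ over $2^P$, write
\[
I_\p=A(U_\p),\qquad A_F=A\big/\textstyle\sum_{\p\in F}I_\p\quad(F\in\Fin).
\]
Related descriptions of ideal-related E-theory by diagrams of spectra are given in \cite{Bent,Bunke}.

\begin{proposition}\label{prop:class}
Let $A$ and $B$ be unital, separable, nuclear, $\cO_\infty$-stable C*-algebras with primitive ideal space $2^P$, such that all $A_F$ and $B_F$ satisfy the UCT. Suppose that there is an equivalence $\bK(A_F)\simeq\bK(B_F)$ of functors from $\Fin$ to $\KU$-modules which matches the unit classes at $F=\emptyset$. Then $A\cong B$ over $2^P$.
\end{proposition}
\begin{proof}
By full faithfulness, the equivalence lifts to an equivalence $\phi$ in $\mathrm{Fun}(\Fin,\mathbf{KK})$.

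Fix $T\in\Fin$, and let $D$ be a strict diagram of separable C*-algebras indexed by the subsets of $T$. Let $\Cyl_T(D)$ consist of the families $f_F\in C([0,1]^F,D(F))$, $F\subset T$, such that $f_F|_{t_\p=0}$ is the image of $f_{F\setminus\{\p\}}$ for all $\p\in F$. It is a C*-algebra over $2^T$, with ideals
\[
I_\p=\{f: f_F|_{t_\p=1}=0\text{ for all }F\ni\p\}.
\]
Restriction to $t_\p=1$ has a linear section, given by multiplication by $t_\p$, which respects the other ideals. By induction,
\[
\Cyl_T(D)_F\cong\Cyl_{T\setminus F}(D(F\cup{-})).
\]
The inclusion of $D(F)$ in this algebra as constant families is a homotopy equivalence.

Consider a morphism over $2^T$ that is a KK-equivalence on every quotient $(-)_F$. The corresponding closed sets $\{S:S\supset F\}$ are stable under intersection, and every closed set is a union of them. By Mayer--Vietoris, excision, and (C1), the morphism is an $\mathrm E(2^T)$-equivalence. This applies to $\Cyl_T$ of a pointwise KK-equivalence, and to the inclusions of constants $A\to\Cyl_T(A_\bullet)$ and $B\to\Cyl_T(B_\bullet)$. By (R), $\phi$ therefore gives an invertible element $\alpha_T\in\mathrm E(2^T;A,B)$.

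For $T\subset T'$, forgetting components is a natural transformation $\Cyl_{T'}\to\Cyl_T$ over $2^T$ which commutes with the constants. So $\alpha_{T'}$ maps to $\alpha_T$. By (C2), the $\alpha_T$ lift to some $\alpha\in\mathrm E(2^P;A,B)$. By (C2) and the five lemma, composition with $\alpha$ is bijective on $\mathrm E(2^P;C,-)$ for every $C$, so $\alpha$ is invertible. It preserves the unit class because $\alpha_\emptyset$ does. Now apply (C3).
\end{proof}

\section{The Euler product for $ax+b$-semigroups}\label{sec:euler}

Let $K$, $n$, $R$, and $r$ be as in Theorem~\ref{thm:B}. Put $\fT=\fT[R]$, and let $\fM$ be the right-hand side in that theorem. Let $P$ be the set of nonzero primes of $R$, and choose a generator $\pi_\p\in\Gamma$ of each $\p\in P$. For $F\in\Fin$ put $R_F=R[\pi_\p^{-1}:\p\in F]$ and $G_F=\Gamma\cap R_F^*$. Then $R_F^*=\mu\times G_F$. A basis of $G_F$ is given by a basis $u_1,\dots,u_r$ of $G_\emptyset$ together with the $\pi_\p$ for $\p\in F$.

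As $m\in R^*$, the element $1-\zeta$ is a unit of $R$ for $1\neq\zeta\in\mu$. So $\mu$ acts freely on $k_\p\setminus\{0\}$ and on $\widehat R\setminus\{0\}$. Set
\[
\rho_\p=[\ell^2(k_\p)]=1+\tfrac{N\p-1}{m}\,\reg\in\Rep(\mu).
\]

\subsection{Ideals and quotients}
Let $\Omega_\p$ be the space of balls $x+\pi_\p^jO_\p$ in $K_\p$, where $j\in\Zz\cup\{\infty\}$. Let $\Omega^F$ be the restricted product of the $\Omega_\p$, $\p\in P\setminus F$, with respect to the compact open sets of balls inside $O_\p$. Let $e^F$ be the indicator function of the product of these sets.

By \cite[Section~2, Theorems~1.2 and~1.3]{Li16}, extending \cite{CDL,EL}, the algebra $\fT$ is the full corner of $C_0(\Omega^\emptyset)\rtimes(K\rtimes K^*)$ given by $e^\emptyset$. It is $\cO_\infty$-stable and $\Prim\fT=2^P$. The ideal $I_\p$ corresponds to the open set where the $\p$-th ball is not a point.

\begin{lemma}\label{lem:modelprim}
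We have $\Prim\fM=2^P$, where $I_\p$ is generated by the compact operators in $\cE_\p$.
\end{lemma}
\begin{proof}
The compact operators are the only nontrivial ideal of $\cE_\p$, so $\Prim\bigotimes\cE_\p=2^P$ by \cite{Bla}. This tensor product is the C*-algebra of an amenable groupoid $\mathcal H$. Its units are families $(\omega_\p)$ of finite or infinite words in the alphabets $k_\p$, and its arrows change finitely many prefixes. The orbit closures of both $\mathcal H$ and $\mathcal H\rtimes\mu$ are the sets
\[
\{\omega:\omega_\p\text{ is infinite for all }\p\in S\},\qquad S\subset P.
\]
Given $S$, choose words that all begin with $1$, are infinite exactly for $\p\in S$, and are not eventually periodic. This unit has trivial isotropy in $\mathcal H\rtimes\mu$, and its orbit is dense in the set above. By \cite[Corollary~4.9]{Ren}, the ideals of both groupoid algebras correspond to the same open invariant sets. The simple nuclear factor $\mathcal A_r$ does not change the ideals.
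\end{proof}

All $\fT_F$ and $\fM_F$ are nuclear, and they satisfy the UCT by \cite{Tu}. To compare them, let $\cC$ be the category with objects $F\in\Fin$, where $\cC(F,F')=G_{F'}$ if $F\subset F'$ and $\cC(F,F')=\emptyset$ otherwise. We define two functors from $\cC$ to $\mu$-C*-algebras, both of the form
\[
B(F)=C_0(X_F)\rtimes H_F.
\]
\begin{itemize}
\item In the \emph{arithmetic diagram}, $X_F=\prod_{\p\in F}K_\p$ and $H_F=R_F$. The group $R_F^*$ acts by multiplication.
\item In the \emph{model diagram}, $X_F=\prod_{\p\in F}k_\p((t))$ and $H_F=\prod_{\p\in F}k_\p[t,t^{-1}]$. Here $\mu$ acts by scalars, $G_\emptyset$ acts trivially, and $\pi_\p$ multiplies the $\p$-th coordinate by $t$.
\end{itemize}
In both cases $H_F$ acts by translation. The map $B(F)\to B(F')$ tensors functions with the indicator functions of the valuation rings at the new primes. Write $1_F\in B(F)$ for the image of $1\in B(\emptyset)$.

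\begin{lemma}\label{lem:quot}
As functors from $\Fin$ to $\KU$-modules, $\bK(\fT_F)$ and $\bK(\fM_F)$ are equivalent to $\bK^\mu(B(F))_{hG_F}$ for the arithmetic and the model diagram, respectively. At $F=\emptyset$, the unit class corresponds to the image of $\reg\cdot[1_\emptyset]$.
\end{lemma}
\begin{proof}
By Green--Julg and Lemma~\ref{lem:assembly}, $\bK^\mu(B(F))_{hG_F}\simeq\bK(B(F)\rtimes R_F^*)$. So it suffices to give natural zigzags of $*$-homomorphisms that are isomorphisms on K-theory and match the unit classes.

In the arithmetic case we use
\[
\fT_F\longrightarrow C_0(X_F\times\Omega^F)\rtimes(K\rtimes K^*)\longleftarrow C_0(X_F)\rtimes(R_F\rtimes R_F^*).
\]
The first map is a full corner, and the second is $fu_g\mapsto(f\otimes e^F)u_g$. The translates of $e^F$ correspond to the cosets $x+aR_F$. They are linearly independent, closed under nonzero products, and span a dense subspace of $C_0(\Omega^F)$. The stabilizer of $e^F$ is $R_F\rtimes R_F^*$, and $K\rtimes K^*$ is amenable. Under these conditions the second map is an isomorphism on K-theory by \cite[Corollary~3.14]{CEL}.

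In the model case, consider the full corner of $C_0(k_\p((t)))\rtimes(k_\p[t,t^{-1}]\rtimes\Zz)$ given by $k_\p[[t]]$. It is the Cuntz quotient $\cO_{N\p}$ of $\cE_\p$, with $s_a$ implementing $y\mapsto a+ty$. We obtain
\[
C^*(G_\emptyset)\otimes\Big(\big(\bigotimes_{\p\in F}\cO_{N\p}\otimes\bigotimes_{\p\notin F}\cE_\p\big)\rtimes\mu\Big)\longleftarrow C^*(G_\emptyset)\otimes\Big(\big(\bigotimes_{\p\in F}\cO_{N\p}\big)\rtimes\mu\Big)\longrightarrow B(F)\rtimes R_F^*.
\]
The right map is a full corner. The left map is an isomorphism on K-theory because each $\Cz\to\cE_\p$ is a $\KK^\mu$-equivalence \cite[Theorem~4.4, Remark~4.10]{Pim}. Finally, tensor with a unit-preserving KK-equivalence from $C^*(G_\emptyset)$ to $\mathcal A_r$.
\end{proof}

\subsection{Localization at the units}

\begin{lemma}\label{lem:s}
There is $s\in\Zz[G_\emptyset]$ of augmentation $1$ that annihilates $\lw^jR$ for all $j\geq1$.
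\end{lemma}
\begin{proof}
Only $j\le d$ matters, so it suffices to treat one $j$. For a positive divisor $a$ of $n$, the element $a^m\in G_\emptyset$ acts on $\lw^jR$ as $a^{mj}$. Taking $a=n$ shows that $\lw^jR$ is finitely generated over $\Zz[G_\emptyset]$. If $\ell\nmid n$ is prime, then one of $a=1,\dots,md+1$ satisfies $a^{mj}\not\equiv1$ modulo $\ell$. Hence the numbers $a^{mj}-1$ generate the unit ideal of $\Zz[1/n]$, and the coinvariants of $\lw^jR$ vanish. Nakayama's lemma gives $s$.
\end{proof}

The group $G_\emptyset$ acts by natural automorphisms on every functor $E$ from $\cC$ to spectra or module spectra. So we can form the telescope $E[1/s]$, whose homotopy groups are $(\pi_*E)[1/s]$. Since $s$ acts as the identity on $\mathrm H_*(G_F,\pi_*E(F))$, the homotopy orbit spectral sequence shows that
\begin{equation}\label{eq:loc}
E(F)_{hG_F}\xrightarrow{\ \simeq\ }E[1/s](F)_{hG_F}.
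\end{equation}
Define a functor $M$ from $\cC$ to $\Rep(\mu)$-modules by
\[
M(F)=\Rep(\mu)[\rho_\p^{-1}:\p\in F],
\]
where $G_\emptyset$ acts trivially and $\pi_\p$ acts as $\rho_\p^{-1}$. Its values are torsion-free.

\begin{lemma}\label{lem:homotopy}
For both diagrams, $\K^\mu_1(B)[1/s]=0$, and $\K^\mu_0(B)[1/s]\cong M$ with $[1_F]\mapsto1$. The same holds in non-equivariant K-theory, with $\Zz$ and $N\p$ in place of $\Rep(\mu)$ and $\rho_\p$.
\end{lemma}
\begin{proof}
In the model diagram, the full corner $1_FB(F)1_F$ is $\bigotimes_{\p\in F}\mathrm{End}(\ell^2k_\p)^{\otimes\infty}$ with the product action of $\mu$. Its equivariant K-theory is $M(F)$ in degree $0$. The element $\pi_\p$ sends $[1_F]$ to $\rho_\p^{-1}$, and $s$ acts as the identity.

In the arithmetic diagram, $B(\emptyset)=C(\widehat R)$. By Lemma~\ref{lem:s}, $s$ annihilates $\K_*(C_0(\widehat R\setminus\{0\}))=\lw^{\ge1}R$. By Lemma~\ref{lem:assembly}, $\bK^\mu(C_0(\widehat R\setminus\{0\}))\simeq\bK(C_0(\widehat R\setminus\{0\}))_{h\mu}$, so this spectrum also vanishes after inverting $s$. Thus evaluation at $0$ identifies $\K^\mu_*(B(\emptyset))[1/s]$ with $\Rep(\mu)$ in degree $0$.

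Next, $B(F)$ is the inductive limit of the algebras $c_0(R_F/aR)\rtimes R_F$, where $a$ runs through the monoid generated by the $\pi_\p$ with $\p\in F$. The translate of $B(\emptyset)$ by $a$ is a full invariant corner of the $a$-th algebra. Under these identifications, the connecting map from $a$ to $a\pi_\p$ is the direct image $\tau_\p$ along the covering $\widehat{\pi}_\p\colon\widehat R\to\widehat R$. Hence
\[
\K^\mu_*(B(F))=\K^\mu_*(B(\emptyset))[\tau_\p^{-1}:\p\in F],
\]
and $\pi_\p$ acts as $\tau_\p^{-1}$.

Let $\xi$ be an equivariant vector bundle on the connected space $\widehat R$. The fibre of $\widehat\pi_\p$ over $0$ consists of $0$ and $(N\p-1)/m$ free orbits. So
\[
(\tau_\p\xi)_0=\xi_0+\tfrac{N\p-1}{m}\,\mathrm{rank}(\xi)\,\reg=\rho_\p\,\xi_0.
\]
Thus $\tau_\p$ becomes $\rho_\p$ after inverting $s$. The non-equivariant case is identical.
\end{proof}

\subsection{Comparison with rational homology}
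Let $E$ be a functor from $\cC$ to $\KU$-modules with $\pi_1E=0$, and write $E_\Qz$ for its rationalization. We call $E$ \emph{rationally split} if the Eilenberg--Mac\,Lane diagram $\mathrm H(\pi_0E_\Qz)$ admits a map to $E_\Qz$, as diagrams of spectra, that is the identity on $\pi_0$. In this case $E_\Qz\simeq\KU\otimes\mathrm H(\pi_0E_\Qz)$ as diagrams of $\KU$-modules.

\begin{lemma}\label{lem:split}
For both diagrams, $E=\bK^\mu(B)[1/s]$ is rationally split.
\end{lemma}
\begin{proof}
The idempotent $e=\reg/m$ gives $E_\Qz=eE_\Qz\oplus(1-e)E_\Qz$. We treat the two summands separately.

By Lemma~\ref{lem:homotopy}, forgetting the action identifies $eE_\Qz$ with $\bK(B)[1/s]_\Qz$. For totally disconnected $X$ there is an equivalence $\bK(C_0(X))_\Qz\simeq\KU\otimes\mathrm HC_c(X,\Qz)$, natural for $*$-homomorphisms. Indeed, for finite $X$ both sides are the spectrum of pointed maps $X_+\to\KU_\Qz$, and both sides preserve inductive limits. Lemma~\ref{lem:assembly}, applied over $\cC$ to the groups $H_F$, gives
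\[
\bK(B)[1/s]_\Qz\simeq\KU\otimes D,\qquad D(F)=\big(\mathrm HC_c(X_F,\Qz)\big)_{hH_F}[1/s].
\]
By Lemma~\ref{lem:homotopy}, $\pi_*D(F)$ has total dimension one. Haar measure on $X_F$ is invariant under $H_F$ and $G_\emptyset$, so $\pi_0D(F)\neq0$. Thus $D$ is an Eilenberg--Mac\,Lane diagram, and the first summand is split.

For the second summand, consider the natural maps
\[
\KU_\mu\longleftarrow\bK^\mu(C_0(X_F))\longrightarrow E(F),
\]
where the left map is evaluation at $0$. The group $\mu$ acts freely on the totally disconnected space $X_F\setminus\{0\}$, so this space is induced from the trivial subgroup. Hence the left map becomes an equivalence after rationalizing and applying $1-e$. So does the right map, by Lemma~\ref{lem:homotopy}, since $[1_F]$ goes to $1$ on both sides. Therefore $(1-e)E_\Qz$ is a constant diagram, and it is split.
\end{proof}

\begin{proposition}\label{prop:unique}
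Let $E$ and $E'$ be rationally split functors from $\cC$ to $\KU_\mu$-modules, with $\pi_1=0$ and $\pi_0=M$. Then there is an equivalence $E\simeq E'$ inducing the identity of $M$.
\end{proposition}
\begin{proof}
Put $g_i=u_i-1$ for $1\le i\le r$, and $g_\p=1-\rho_\p\pi_\p$ for $\p\in P$. For a finite set $J\subset\{1,\dots,r\}\sqcup P$, let $C_J$ be the projective functor $\Rep(\mu)[\cC(J\cap P,-)]$. Multiplication by $g_i$ maps $C_J$ to $C_{J\setminus\{i\}}$ for $i\in J$. With the usual signs, we obtain a complex with $j$-th term $\bigoplus_{|J|=j}C_J$.

Its value at $F$ is the Koszul complex of the elements $g_1,\dots,g_r$ and $(g_\p)_{\p\in F}$ of $\Rep(\mu)[G_F]$. They form a regular sequence with quotient $M(F)$. So the complex is a projective resolution of $M$. Since $g_i$ annihilates $M(J\cap P)$ for $i\in J$, the differentials vanish after applying $\Hom(-,M)$. Therefore
\begin{equation}\label{eq:Ext}
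\Ext^j_{\Rep(\mu)\cC}(M,M)=\prod_{|J|=j}M(J\cap P).
\end{equation}

Realize the resolution by a cellular tower $E^{(0)}\to E^{(1)}\to\cdots$ with colimit $E$, whose $j$-th layer is the $j$-fold suspension of the corresponding free diagram of $\KU_\mu$-modules. Mapping the tower to $E'$ gives the universal coefficient spectral sequence. Its first differential is zero, and its nonzero rows are given by \eqref{eq:Ext}.

Rationalizing and restricting scalars to $\KU$ maps it to the universal coefficient spectral sequence for $\KU$-linear maps $E_\Qz\to E'_\Qz$. On the second page, this map is the composite
\[
\Ext^j_{\Rep(\mu)\cC}(M,M)\to\Ext^j_{\Rep(\mu)_\Qz\cC}(M_\Qz,M_\Qz)\to\Ext^j_{\Qz\cC}(M_\Qz,M_\Qz).
\]
The first arrow is injective by \eqref{eq:Ext} and its rational version, since $M$ is torsion-free. The second is split injective because $\Rep(\mu)_\Qz$ is a separable $\Qz$-algebra.

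The rational spectral sequence collapses at the second page. Indeed, from that page on it does not depend on the tower. Both $E_\Qz$ and $E'_\Qz$ are $\KU\otimes\mathrm HM_\Qz$, so we may use the tower obtained by tensoring $\KU$ with the truncations of an algebraic resolution of $M_\Qz$. The spectral sequence then computes maps from that complex to $\prod_{i\in\Zz}\Sigma^{2i}\mathrm HM_\Qz$. It is a product of spectral sequences with one row each.

By injectivity, all differentials of the integral spectral sequence vanish too. So every map $E^{(j)}\to E'$ extends to $E^{(j+1)}$. Start from the map $E^{(0)}\to E'$ given by $1\in M(\emptyset)$ and pass to the colimit. The resulting map $E\to E'$ is the identity on $\pi_0$, so it is an equivalence.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:homotopy} and~\ref{lem:split} and Proposition~\ref{prop:unique}, the functors $\bK^\mu(B)[1/s]$ for the arithmetic and the model diagram are equivalent, by an equivalence preserving $[1_\emptyset]$. Take homotopy orbits, and use \eqref{eq:loc} and Lemma~\ref{lem:quot}. This gives an equivalence $\bK(\fT_F)\simeq\bK(\fM_F)$ of functors on $\Fin$ which preserves the unit class. The algebra $\fM$ is $\cO_\infty$-stable because $\mathcal A_r$ is. Lemma~\ref{lem:modelprim} and Proposition~\ref{prop:class} now give $\fT\cong\fM$.
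\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use \cite[Theorem~1]{Per}. It says that $\zeta_K=\zeta_L$ as soon as almost all rational primes have the same residue degrees in $K$ and in $L$. In that case all rational primes do, and the fields have the same signature and the same number of roots of unity.

The $\mu$-set $k_\p$ depends only on $N\p$. So $\fM$ depends only on $m$, $r$, and the multiset $\{N\p:\p\nmid n\}$. If $\zeta_K=\zeta_L$, these data agree, using Dirichlet's unit theorem for $r$. Theorem~\ref{thm:B} then gives the isomorphism.

Conversely, the $I_\p$ are the minimal nonzero primitive ideals of $\fM$. We have
\[
\K_*(\fM)\cong\lw\Zz^r\otimes\Rep(\mu),\qquad \K_*(\fM/I_\p)\cong\lw\Zz^r\otimes\K^\mu_*(\cO_{N\p}).
\]
The groups $\K^\mu_0(\cO_{N\p})$ and $\K^\mu_1(\cO_{N\p})$ are the cokernel and kernel of $1-\rho_\p$, whose image is $\frac{N\p-1}{m}\Zz\cdot\reg$. So the displayed groups have ranks $2^rm$ and $2^{r+1}(m-1)$, and their ratio determines $m$. The unit of $\fM/I_\p$ corresponds to $1\otimes\reg$ and has order $(N\p-1)/m$. Hence $\fM$ determines the multiset $\{N\p:\p\nmid n\}$, and therefore $\zeta_K$.
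\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} R.~Archbold, J.~Spielberg, \emph{Topologically free actions and ideals in discrete C*-dynamical systems}, Proc. Edinburgh Math. Soc. 37 (1994).
\bibitem{BOS} S.~Barlak, T.~Omland, N.~Stammeier, \emph{On the K-theory of C*-algebras arising from integral dynamics}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem{Bent} R.~Bentmann, \emph{Homotopy-theoretic E-theory and $n$-order}, arXiv:1302.6924.
\bibitem{Bla} B.~Blackadar, \emph{Infinite tensor products of C*-algebras}, Pacific J. Math. 72 (1977).
\bibitem{BoT} F.~Bogomolov, Y.~Tschinkel, \emph{Reconstruction of function fields}, Geom. Funct. Anal. 18 (2008).
\bibitem{BKT} C.~Bruce, Y.~Kubota, T.~Takeishi, \emph{Groupoid homology and K-theory for algebraic actions from number theory}, arXiv preprint (2024).
\bibitem{BL1} C.~Bruce, X.~Li, \emph{On K-theoretic invariants of semigroup C*-algebras from actions of congruence monoids}, Amer. J. Math. 145 (2023).
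\bibitem{BL2} C.~Bruce, X.~Li, \emph{Algebraic actions II. Groupoid rigidity}, arXiv preprint (2023).
\bibitem{BT1} C.~Bruce, T.~Takeishi, \emph{Constructing number field isomorphisms from $*$-isomorphisms of certain crossed product C*-algebras}, Comm. Math. Phys. 405 (2024).
\bibitem{BT2} C.~Bruce, T.~Takeishi, \emph{On the C*-algebra associated with the full adele ring of a number field}, arXiv preprint.
\bibitem{Bunke} U.~Bunke, \emph{E-theory of $X$-C*-algebras and functor formalisms}, arXiv:2605.19863.
\bibitem{BEL} U.~Bunke, A.~Engel, M.~Land, \emph{A stable $\infty$-category for equivariant KK-theory}, arXiv:2102.13372.
\bibitem{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Univ. Press, 2019.
\bibitem{Connes} A.~Connes, \emph{Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. 5 (1999).
\bibitem{CSLMS} G.~Cornelissen, B.~de Smit, X.~Li, M.~Marcolli, H.~Smit, \emph{Characterization of global fields by Dirichlet L-series}, Res. Number Theory 5 (2019).
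\bibitem{CDL} J.~Cuntz, C.~Deninger, M.~Laca, \emph{C*-algebras of Toeplitz type associated with algebraic number fields}, Math. Ann. 355 (2013).
\bibitem{CEL} J.~Cuntz, S.~Echterhoff, X.~Li, \emph{On the K-theory of crossed products by automorphic semigroup actions}, Q. J. Math. 64 (2013).
\bibitem{CL} J.~Cuntz, X.~Li, \emph{C*-algebras associated with integral domains and crossed products by actions on adele spaces}, J. Noncommut. Geom. 5 (2011).
\bibitem{DM} M.~Dadarlat, R.~Meyer, \emph{E-theory for C*-algebras over topological spaces}, J. Funct. Anal. 263 (2012).
\bibitem{EL} S.~Echterhoff, M.~Laca, \emph{The primitive ideal space of the C*-algebra of the affine semigroup of algebraic integers}, Math. Proc. Cambridge Philos. Soc. 154 (2013).
\bibitem{Gabe1} J.~Gabe, \emph{Lifting theorems for completely positive maps}, J. Noncommut. Geom. 16 (2022).
\bibitem{Gabe2} J.~Gabe, \emph{Classification of $\cO_\infty$-stable C*-algebras}, Mem. Amer. Math. Soc. 293 (2024).
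\bibitem{Kom} K.~Komatsu, \emph{On the adele rings and zeta-functions of algebraic number fields}, Kodai Math. J. 1 (1978).
\bibitem{KT} Y.~Kubota, T.~Takeishi, \emph{Reconstructing the Bost--Connes semigroup actions from K-theory}, Adv. Math. 366 (2020).
\bibitem{LN} M.~Land, T.~Nikolaus, \emph{On the relation between K- and L-theory of C*-algebras}, Math. Ann. 371 (2018).
\bibitem{Li14} X.~Li, \emph{On K-theoretic invariants of semigroup C*-algebras attached to number fields}, Adv. Math. 264 (2014).
\bibitem{Li16} X.~Li, \emph{Semigroup C*-algebras of $ax+b$-semigroups}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{LL} X.~Li, W.~L\"uck, \emph{K-theory for ring C*-algebras: the case of number fields with higher roots of unity}, J. Topol. Anal. 4 (2012).
\bibitem{MN} R.~Meyer, R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology 45 (2006).
\bibitem{Per} R.~Perlis, \emph{On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J. Number Theory 9 (1977).
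\bibitem{Pim} M.~Pimsner, \emph{A class of C*-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Zz$}, Fields Inst. Commun. 12 (1997).
\bibitem{Ren} J.~Renault, \emph{The ideal structure of groupoid crossed product C*-algebras}, J. Operator Theory 25 (1991).
\bibitem{ST} M.~Sa\"idi, A.~Tamagawa, \emph{A prime-to-$p$ version of Grothendieck's anabelian conjecture for hyperbolic curves over finite fields of characteristic $p>0$}, Publ. Res. Inst. Math. Sci. 45 (2009).
\bibitem{dSP} B.~de Smit, R.~Perlis, \emph{Zeta functions do not determine class numbers}, Bull. Amer. Math. Soc. 31 (1994).
\bibitem{Tu} J.-L.~Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, K-Theory 17 (1999).
\bibitem{Uuye} O.~Uuye, \emph{Homotopical algebra for C*-algebras}, J. Noncommut. Geom. 7 (2013).
\end{thebibliography}

\end{document}
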